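\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}\def\C{\mathbb C}\def\N{\mathbb N}\def\T{\mathbb T}
\def\la{\lambda}\def\si{\sigma}\def\ep{\varepsilon}\def\vp{\varphi}
\def\ba{\mathbf a}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\sj}[6]{\begin{bmatrix}#1&#2&#3\\#4&#5&#6\end{bmatrix}}

\title[A nonterminating Erd\'elyi formula]{A nonterminating Erd\'elyi formula for the Askey-Wilson function transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Askey-Wilson function transform of a product of two Askey-Wilson functions is evaluated as a product of two Askey-Wilson functions. The identity has nine free complex parameters, and none of its five ${}_8W_7$-series has to terminate. The integral is also evaluated when the lattice carrying the discrete part of the measure is arbitrary. Limit cases are an Erd\'elyi formula for the Askey-Wilson $q$-Hankel transform, and an extension to complex degrees of the formula of De Commer and Koelink for Wall polynomials.
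\end{abstract}

\maketitle

\section{Introduction}

A classical formula of Erd\'elyi \cite{Erde} says that the Hankel transform sends a Gaussian times two Laguerre polynomials to an expression of the same kind. De Commer and Koelink \cite[Thm.~5.1]{DK} obtained a $q$-analogue from a quantum linking groupoid. With their $q^2,z^2$ replaced by $q,z$, it reads
\begin{equation}\label{eq:DK}
\begin{split}
&\sum_{p=0}^\infty q^{p(\nu+1)}(q^{p+1};q)_\infty\,\check p_n(q^p;q^\si)\,\check p_m(q^p;q^{\nu-\si})\,j_\nu(zq^p)\\
&\quad=(-1)^{n+m}q^{\frac12((m-n)^2+m+n)+n\si+m(\nu-\si)}(zq^{1+n+m};q)_\infty\\
&\qquad\times\check p_n(zq^{n+m};q^{\nu-\si+m-n})\,\check p_m(zq^{n+m};q^{\si+n-m})
\end{split}
\end{equation}
for $n,m\in\N$, $\Re\nu>-1$ and $\si,z\in\C$. Here $\check p_n$ is a Wall polynomial and $j_\nu$ is a ${}_1\vp_1$ $q$-Bessel function, see \S\ref{ssec:Wall}. This $q$-Hankel transform lies at the bottom of the scheme of Koelink and Stokman \cite{KS2}, and an extension to the Askey-Wilson $q$-Hankel transform was anticipated in \cite[\S1]{DK}.

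Formula \eqref{eq:DK} has the shape of a Biedenharn-Elliott, or pentagon, identity, and several such identities are known. Groenevelt derived $q$-integral identities for coupling coefficients of the quantum $SU(2)$ group up to the level of $q$-Meixner functions \cite{G2}, see also \cite{G3}. On the Askey-Wilson level the closest results are the bilinear generating function of Koelink and Van der Jeugt \cite[Thm.~3.3]{KV} and Groenevelt's pentagon identity \cite[Thm.~8.10]{G1}. In both, some of the five factors are Askey-Wilson polynomials. A pentagon identity without polynomial factors is known for the modular double \cite{PT}, but it concerns hyperbolic rather than basic hypergeometric functions.

We prove an Erd\'elyi formula at the top of the scheme, that is, for the Askey-Wilson function transform \cite{KS1}, in which all five factors are nonterminating. This is Theorem \ref{thm:main}. It has nine complex parameters and no integrality condition, and its right hand side is still a single product. The main point is that the infinite set of mass points of the measure can be matched with one of the three factors in the integrand. A contour shift of the kind familiar from spherical transforms then cancels all these masses, and the remaining residues are summed by \cite[Thm.~3.3]{KV}, which we use and do not reprove.

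Sections \ref{sec:QSF} and \ref{sec:transform} contain the preliminaries, and the main theorem is proved in Section \ref{sec:main}. In Section \ref{sec:lattice} we drop the matching condition and evaluate the resulting ten-parameter integral as a sum of four products. In Section \ref{sec:limits} we descend, with proofs of the limit transitions, to the Askey-Wilson $q$-Hankel transform, then to a version of \eqref{eq:DK} with $n,m\in\C$, and finally to \eqref{eq:DK} itself.

Our arguments are analytic. We do not give a quantum group interpretation of Theorem \ref{thm:main}, and it would be interesting to have one.

\section{Preliminaries: $q$-special functions}\label{sec:QSF}

\subsection{Very-well-poised series}
Fix $0<q<1$, let $\N=\{0,1,\dots\}$, and let $\T$ be the unit circle. We use the notation of \cite{GR}, but write $(a)_k$ for $(a;q)_k$. We put $\theta(x)=(x,q/x)_\infty$, so that $\theta(q^kx)=(-x)^{-k}q^{-\binom k2}\theta(x)$. An exponent $\pm$ means that all choices of signs are taken independently. Thus $(ax^\pm y^\pm)_\infty$ is a product of four factors, and $|ax^\pm y^\pm|<1$ stands for four inequalities. As $N\to\infty$ we have
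\begin{equation}\label{eq:size}
|(wq^{-N})_\infty|\asymp|\theta(wq^{-N})|\asymp|w|^Nq^{-\binom{N+1}2},
\end{equation}
uniformly for $w$ in compact subsets of $\C^*\setminus q^\Z$.

With $e_i=qA/b_i$ and $z=q^2A^2/b_1\cdots b_5$, define for $|z|<1$
\begin{equation}\label{eq:W}
\begin{split}
W(A;b_1,\dots,b_5)&=\frac{(z,e_1,\dots,e_5)_\infty}{(qA)_\infty}\,{}_8W_7(A;b_1,\dots,b_5;q,z)\\
&=(z)_\infty\sum_{k=0}^\infty\frac{(1-Aq^{2k})z^k}{(q)_k(Aq^k)_\infty}\prod_{i=1}^5(b_i)_k(e_iq^k)_\infty .
\end{split}
\end{equation}
The symmetry and holomorphy in the next lemma are known, see \cite{VS}, \cite{BR}.

\begin{lem}\label{lem:W}
{\rm(i)} If $A,b_i,e_i,z\in\C$ are regarded as independent variables, the last expression in \eqref{eq:W} extends holomorphically to the region $A\notin q^{-\N}$.

{\rm(ii)} $W$ extends holomorphically to $(\C^*)^6$. If $qA=\kappa^3\xi_1\cdots\xi_5$ and $e_i=\kappa^2\xi_i^2$, then $W$ is invariant under permutations of the $\xi_i$ and under inversion of an even number of them.
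\end{lem}

\begin{proof}
For large $k$ the $k$-th term is $z^kh(q^k)$, where $h(y)=\sum h_jy^j$ is holomorphic near $0$ and depends holomorphically on the parameters. So for large $K$ the sum over $k\ge K$ equals $\sum_jh_j(zq^j)^K/(1-zq^j)$, whose poles are cancelled by $(z)_\infty$. This proves (i).

Bailey's transformation \cite[(III.23)]{GR} says that $W$ is invariant under $(\xi_4,\xi_5)\mapsto(1/\xi_5,1/\xi_4)$, which gives the symmetry. This map replaces $A$ by $qA^2/b_1b_2b_3$. By (i), the singularities of $W$ therefore lie in a set of codimension two, and so they are removable.
\end{proof}

\subsection{Askey-Wilson functions}
For $\ba=(a_1,a_2,a_3,a_4)$ and $\la\in\C^*$ put $\la'=a_1a_2a_3a_4/\la$ and
\begin{align*}
\psi(x;\ba;\la)&=W(a_1\la'/q;\,a_1x,\,a_1/x,\,\la'/a_2,\,\la'/a_3,\,\la'/a_4),\\
\chi(x;\ba;\la)&=W(a_1\la'x/\la;\,a_1x,\,qa_1/\la,\,\la'/a_2,\,\la'/a_3,\,\la'/a_4).
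\end{align*}
For $\psi$ we have $z=\la/a_1$, and the $e_i$ are $\la'x^{\pm}$ and $a_1a_j$, $j=2,3,4$. For $\chi$ we have $z=qx/a_1$, and the $e_i$ are $q\la'/\la$, $\la'x$ and $qa_1a_jx/\la$. All these quantities, and also $\la'/a_j$, are polynomials in $a_2,a_3,a_4$. By Lemma \ref{lem:W}(i), $\chi$ is entire in $x$, and $\psi$ and $\chi$ remain holomorphic when some of $a_2,a_3,a_4$ vanish. By Lemma \ref{lem:W}(ii), both are symmetric in $a_1,\dots,a_4$, and $\psi$ is invariant under $x\leftrightarrow1/x$ and under $\la\leftrightarrow\la'$. (It suffices to check such symmetries for positive variables.)

The Askey-Wilson function $\phi_\gamma(x)=\phi_\gamma(x;a;b,c;d;q)$ of \cite[\S3]{KS1} is given by
\begin{equation}\label{eq:KS}
\psi(x;a,b,c,q/d;qa/\tilde d\gamma)=(ab,ac,bc,qa/d,qx^\pm/d,q\gamma^\pm/\tilde d)_\infty\,\phi_\gamma(x),
\end{equation}
where $\tilde d=ad/\sqrt{abcd/q}$. Up to normalization, $\chi$ is the asymptotically free solution of \cite[\S4]{KS1} at $1/x$. The $c$-function expansion \cite[Prop.~1]{KS1}, a case of \cite[(III.37)]{GR}, becomes
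\begin{equation}\label{eq:C1}
\psi(x;\ba;\la)\prod_{i=1}^4(qx/a_i)_\infty=\frac{\theta(\la'/x)\prod_i(\la/a_i)_\infty}{\theta(\la/\la')}\,\chi(x;\ba;\la)+(\la\leftrightarrow\la').
\end{equation}

Askey-Wilson functions are known to play the role of $6j$-symbols, see \cite{G1}, \cite{BINT}, and we use a corresponding notation:
\begin{equation}\label{eq:6j}
\sj uxyv{x'}{y'}=\psi(x;uy^\pm,vy'^\pm;uv/x')=W(u^2vx'y/q;\,uyx^\pm,\,ux'y'^\pm,\,vx'y).
\end{equation}
Here $z=v/x'y$, $\kappa^2=uv$, and the $\xi_i^2$ are $x'x^\pm$, $yy'^\pm$, $u/v$. Hence the symbol is invariant under
\begin{itemize}
\item inversion of any of $x,x',y,y'$,
\item interchange of the last two columns,
\item interchange of the upper and lower entries in any two columns.
\end{itemize}
We use these symmetries without comment. Comparing the definitions, they give
\begin{equation}\label{eq:chi6j}
\chi(x;uy^\pm,vy'^\pm;uv/x')=\sj{q^{1/2}x}{q^{-1/2}u}{y}{q^{1/2}x'}{q^{-1/2}v}{y'}.
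\end{equation}
Both \eqref{eq:6j} and \eqref{eq:chi6j} are invariant under $(x,y)\leftrightarrow(x',y')$, and this turns \eqref{eq:C1} into
\begin{equation}\label{eq:C2}
\psi(x;\ba;\la)\prod_{i=1}^4(qa_i/\la)_\infty=\frac{\theta(\la x)\prod_i(a_i/x)_\infty}{\theta(x^{-2})}\,\chi(x;\ba;\la)+(x\leftrightarrow1/x).
\end{equation}
At $x=\la q^k$, $k\in\N$, the second term vanishes, and we find
\begin{equation}\label{eq:bound}
\psi(\la q^k;\ba;\la)=(-\la^2)^{-k-1}q^{-\binom{k+1}2}\chi(\la q^k;\ba;\la)\prod_{i=1}^4\prod_{j=0}^k(a_i-\la q^j).
\end{equation}

The Askey-Wilson polynomials are
\[
p_n(x;a,b,c,d)=a^{-n}(ab,ac,ad)_n\,{}_4\vp_3(q^{-n},abcdq^{n-1},ax^\pm;ab,ac,ad;q,q).
\]
The reduction \cite[(3.5)]{KS1} of $\phi_\gamma$ to a polynomial states that, for $x'=uy'q^n$ with $n\in\N$,
\begin{equation}\label{eq:pol}
\sj uxyv{x'}{y'}=(u^2q^n,vx'y^\pm,vx^\pm/y')_\infty\Bigl(-\frac v{y'}\Bigr)^nq^{-\binom{n+1}2}p_n(x;uy^\pm,vy',qy'/v).
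\end{equation}

\begin{lem}\label{lem:est}
Let $0<|x|\le1$.

{\rm(i)} If $M>\max(|\la|,|\la'|)$, then $|\psi(x;\ba;\la)|\le C(-M/|x|)_\infty$, locally uniformly in $(\ba,\la)\in(\C^*)^5$.

{\rm(ii)} Suppose that $|\la'/\la|\le\frac12$, that $|a_i|\le R$ for all $i$, and that $|\la'/a_j|\le R$ for $j\ge2$. Then
\begin{align*}
|\psi(x;\ba;\la)|&\le C_R(-|\la/x|)_\infty&&\text{if }|\la/a_1|,\ |a_1\la'/q|\le\tfrac12,\\
|\chi(x;\ba;\la)|&\le C_R&&\text{if }|qx/a_1|,\ |a_1x|\le\tfrac12\text{ and }|x/\la|\le R.
\end{align*}

{\rm(iii)} For fixed $a_1,a_2,a_3,\la\in\C^*$ we have $|\psi(x;\ba;\la)|\le C(-|\la/x|)_\infty$, uniformly for small $a_4$.
\end{lem}

\begin{proof}
(i) After decreasing $M$ slightly we may assume $M^2/|a_1a_2a_3a_4|\notin q^\Z$. On the circles $|\la|=M$ and $|\la'|=M$, the bound follows from \eqref{eq:C1} for small $x$ and from compactness for the other $x$. Now apply the maximum principle in $\la$ between these circles.

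(ii) Put $w=|\la/x|$. The $k$-th term of \eqref{eq:W} for $\psi$ is at most
\[
C_R\prod_{j<k}(\tfrac12+wq^j)\prod_{j\ge k}(1+\tfrac12wq^j)\le C_R\,(\tfrac34)^{|k-k_0|}(-w)_\infty,
\]
where $k_0$ is the number of $j\in\N$ with $wq^j>1$. The $k$-th term for $\chi$ is at most $C_R\prod_{j<k}(\frac12+Rq^j)$. Summing over $k$ gives both bounds.

(iii) Apply (ii) on a large circle in the $a_1$-plane and use the maximum principle. This is allowed because $\psi$ is entire in $a_1$ by symmetry.
\end{proof}

\subsection{Wall functions and $q$-Bessel functions}\label{ssec:Wall}
The functions
\[
V(\alpha,\beta;\gamma;z)=(\gamma,z)_\infty\,{}_2\vp_1(\alpha,\beta;\gamma;q,z),\qquad
E(\alpha;\gamma;z)=(\gamma)_\infty\,{}_1\vp_1(\alpha;\gamma;q,z)
\]
are entire in all variables. From \cite[(III.4), (III.2)]{GR} and a shift of the summation index we get
\begin{gather}
V(\alpha,\beta;0;z)=E(\alpha;\alpha z;\beta z),\qquad E(\alpha;\gamma;z)=E(\alpha z/\gamma;z;\gamma),\label{eq:E1}\\
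E(\alpha;q^{1-l};z)=(\alpha)_l(-z)^lq^{\binom l2}E(\alpha q^l;q^{1+l};zq^l),\qquad l\in\N.\label{eq:E2}
\end{gather}
We put $j_\nu(x)=E(0;q^{\nu+1};qx)/(q)_\infty$, which is $x^{-\nu/2}J_\nu(\sqrt x;q)$ in the notation of \cite{DK}. For $n\in\C$ we define the Wall function
\[
w_n^{(\si)}(x)=V(q^{-n},0;q^{\si+1};qx)=E(q^{\si+n+1};q^{\si+1};q^{1-n}x).
\]
For $n\in\N$ it equals $(qx)_\infty\check p_n(x;q^\si)$, where $\check p_n(x;a)=(aq)_\infty\,{}_2\vp_1(q^{-n},0;aq;q,qx)$.

\section{Preliminaries: the measure and a bilinear sum}\label{sec:transform}

\subsection{The measure}
Let $P\subset\C^*$ be a finite union of sequences $\alpha q^\N$, and let $s\in\C^*$. We call $(P,s)$ \emph{generic} if the sets $P$, $P^{-1}$, $sq^\Z$, $s^{-1}q^\Z$ and $\T$ are pairwise disjoint. Let $F(x)=F(1/x)$ be meromorphic on $\C^*$ with poles in $P\cup P^{-1}$. We put $G(x)=F(x)(x^{\pm2})_\infty/\theta(sx^\pm)$ and
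\begin{equation}\label{eq:measure}
\int F\,dm_s=\frac1{4\pi i}\int_\T G(x)\frac{dx}x+\sum_{\substack{y\in P\\|y|>1}}\Res_{x=y}\frac{G(x)}x-\sum_{\substack{y\in sq^\Z\\|y|<1}}\Res_{x=y}\frac{G(x)}x .
\end{equation}
The first sum is finite. In the second, the point $sq^k$ contributes $\omega_kF(sq^k)$, sign included, where
\begin{equation}\label{eq:mass}
\omega_k=(1-s^2q^{2k})\,s^{-2k-2}q^{-k(k+1)}/(q)_\infty^2 .
\end{equation}
Note that $dm_{qs}=s^2dm_s$. Up to a factor depending only on $\gamma$ and the parameters, the Askey-Wilson function transform \cite[\S5]{KS1} with parameters $(a,b,c,d,t)$ is
\begin{equation}\label{eq:AWT}
f\mapsto\int f(x)\,\frac{\psi(x;a,b,c,q/d;qa/\tilde d\gamma)}{(ax^\pm,bx^\pm,cx^\pm)_\infty}\,dm_s(x),\qquad s=q/dt .
\end{equation}

\subsection{The formula of Koelink and Van der Jeugt}

\begin{prop}[{\cite[Thm.~3.3]{KV}}]\label{prop:KV}
Let all parameters be in $\C^*$, with $|vy_1^\pm z_1^\pm|<1$ and $u_1^2u_2^2\notin q^{1-\N}$. Then
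\begin{equation}\label{eq:KV}
\begin{split}
&\sum_{n=0}^\infty\frac{(1-u_1^2u_2^2q^{2n-1})(u_1^2q^n,u_2^2q^n)_\infty}{(q)_n(u_1^2u_2^2q^{n-1})_\infty}\,v^n\sj{u_1u_2q^n}{y_0}{y_2}v{z_2}{z_0}\\
&\qquad\qquad\times p_n(y_1;u_1y_0^\pm,u_2y_2^\pm)\,p_n(z_1;u_1z_0^\pm,u_2z_2^\pm)\\
&\qquad=\frac1{(vy_1^\pm z_1^\pm)_\infty}\sj{u_1}{y_0}{y_1}v{z_1}{z_0}\sj{u_2}{y_1}{y_2}v{z_2}{z_1}.
\end{split}
\end{equation}
\end{prop}

\begin{remark}
This is the form of the theorem given in the display preceding it in \cite{KV}. Indeed, by \cite[Prop.~3.1(ii)]{KV} the Poisson kernel occurring there is \eqref{eq:6j} divided by $(u^2,vy^\pm x'^\pm)_\infty$. The parameter restrictions of \cite{KV} are removed by analytic continuation. For this, note that the symbol in the sum is bounded in $n$ by Lemma \ref{lem:W}(i). Moreover, the generating function of \cite{IW} gives
\[
p_n(x;a,b,c,d)=\sum_{k=0}^n\frac{(q)_n\,x^{n-2k}}{(q)_k(q)_{n-k}}(ax,bx,cdq^{n-k})_k\,(c/x,d/x,abq^k)_{n-k},
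\]
so that $|p_n|\le C(n+1)\max(|x|,|x|^{-1})^n$. Both bounds are locally uniform.
\end{remark}

\section{An Askey-Wilson analogue of Erd\'elyi's formula}\label{sec:main}

Let $t_i,x_i\in\C^*$ for $i\in\Z/5\Z$. Put $\tau_i=q^{-1/2}t_i$ and
\[
\Psi_i=\sj{t_{i-1}}{\tau_i}{x_{i+2}}{t_{i+1}}{x_i}{x_{i-2}} .
\]
The variable $x=x_0$ occurs only in $\Psi_0,\Psi_2,\Psi_3$. It is the integration variable, and the other nine variables are parameters. We set
\begin{gather*}
\ba=(t_1x_2,\,t_1/x_2,\,t_4x_3,\,t_4/x_3),\qquad c=t_2\tau_3=t_3\tau_2,\qquad P=\{a_1,a_2,a_3,a_4,c\}q^\N,\\
F(x)=\frac{\Psi_0\Psi_2\Psi_3}{(t_1x_2^\pm x^\pm,\,t_4x_3^\pm x^\pm,\,cx^\pm)_\infty}.
\end{gather*}

\begin{thm}\label{thm:main}
Let $s=t_1t_4/\tau_0$, and let $(P,s)$ be generic. Assume one of the following:
\begin{itemize}
\item[(a)] $|t_0x_1^\pm x_4^\pm|<1$;
\item[(b)] $|t_0x_1^\pm x_4|<1$, $x_4^2\notin q^\Z$ and $\theta(t_1t_3/sx_4)\,(t_1\tau_2^\pm x_4,t_3x_2^\pm x_4)_\infty=0$.
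\end{itemize}
Then the integral converges absolutely, and
\begin{equation}\label{eq:main}
\begin{split}
&(t_0x_1^\pm x_4^\pm)_\infty\int\frac{\Psi_0\Psi_2\Psi_3}{(t_1x_2^\pm x^\pm,\,t_4x_3^\pm x^\pm,\,cx^\pm)_\infty}\,dm_s(x)\\
&\qquad\qquad=\frac{(t_1x_4^\pm/\tau_2,\,t_4x_1^\pm/\tau_3)_\infty}{(q,\,t_0x_2^\pm/\tau_4,\,t_0x_3^\pm/\tau_1)_\infty\,\theta(s/c)}\,\Psi_1\Psi_4 .
\end{split}
\end{equation}
\end{thm}

\begin{remark}
(i) As functions of $x$, the three factors in the integrand are
\begin{equation}\label{eq:three}
\begin{gathered}
\Psi_0=\psi(x;\ba;s),\qquad\Psi_2=\psi(x;t_1x_2^\pm,t_3\tau_2^\pm;t_1t_3/x_4),\\
\Psi_3=\psi(x;t_2\tau_3^\pm,t_4x_3^\pm;t_2t_4/x_1).
\end{gathered}
\end{equation}
So \eqref{eq:main} evaluates the transform \eqref{eq:AWT} of $f=\Psi_0\Psi_3/(t_4x_3^\pm x^\pm)_\infty$, with $(a,b,c,q/d)=(t_1x_2^\pm,t_3\tau_2^\pm)$ and $\gamma=1/x_4$. By \eqref{eq:KS}, $f$ is a constant times a product of two Askey-Wilson functions. The five parameters of the transform can be prescribed generically. They determine $t_1,t_2,t_3,x_2$ and $t_0/t_4$. This leaves three complex parameters $t_4,x_1,x_3$ for $f$, in place of $n,m,\si$ in \eqref{eq:DK}.

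(ii) If $|t_0x_1^\pm|<1$, then for generic parameters the whole spectrum of the transform \cite[\S5]{KS1} is covered. The continuous part $\gamma\in\T$ falls under (a), and the discrete part falls under (b).

(iii) The substitution $i\mapsto4-i$ fixes $\Psi_2$, interchanges $x_0$ and $x_4$, and interchanges $\Psi_0\Psi_3$ and $\Psi_1\Psi_4$. So the formula in the opposite direction has the same form, as is the case for \eqref{eq:DK}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply \eqref{eq:C2} to $\Psi_0$ and use $(x^{\pm2})_\infty=(1-x^2)\theta(x^{-2})$. By the choice of $s$, the factor $\theta(sx)$ in \eqref{eq:C2} cancels against the measure. The function $G$ of \eqref{eq:measure} therefore splits as
\[
G(x)=H(x)+H(1/x),\qquad H(x)=\frac{(1-x^2)\,\chi(x;\ba;s)\,\Psi_2\Psi_3}{\theta(s/x)\,(cx^\pm)_\infty\prod_i(qa_i/s,a_ix)_\infty}.
\]
The poles of $H$ lie in $P^{-1}\cup cq^\N\cup sq^\Z$. In particular $H(1/x)$ is regular on $sq^\Z$, so that
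\begin{equation}\label{eq:Tk}
\omega_kF(sq^k)=-\Res_{x=sq^k}\frac{H(x)}x
=\frac{(-1)^{k+1}q^{\binom{k+1}2}(1-x^2)\,\chi(x;\ba;s)\,\Psi_2\Psi_3}{(q,q,cx^\pm)_\infty\prod_i(qa_i/s,a_ix)_\infty}\bigg|_{x=sq^k}.
\end{equation}

Assume (a). Since $t_1t_2t_3t_4/cs=t_0$, we can choose $M_2>|t_1t_3x_4^\pm|$ and $M_3>|t_2t_4x_1^\pm|$ with $\eta=M_2M_3/|cs|<1$. Recall that $\chi$ is bounded near $x=0$. By Lemma \ref{lem:est}(i) and \eqref{eq:size}, the expression \eqref{eq:Tk} is $O(\eta^k)$, so the integral converges absolutely. In the same way $H(x)=O(\eta^N)$ on the circles $|x|=\delta q^N$, where $\delta>0$ is fixed outside $|s|q^\Z\cup|c|q^\Z$. Hence
\[
\frac1{4\pi i}\int_\T G(x)\frac{dx}x=\frac1{2\pi i}\int_\T H(x)\frac{dx}x=\sum_{0<|y|<1}\Res_{x=y}\frac{H(x)}x .
\]
By \eqref{eq:Tk}, the residues on $sq^\Z$ cancel against the last sum in \eqref{eq:measure}. For $y\in P$, the residue of $G/x$ at $y$ is the residue of $H/x$ at $y$ minus its residue at $1/y$. So the first sum in \eqref{eq:measure} removes the residues on $P^{-1}$, and it supplies those on $cq^\N$ outside $\T$. Thus
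\begin{equation}\label{eq:ressum}
\int F\,dm_s=\sum_{n=0}^\infty\Res_{x=cq^n}\frac{H(x)}x .
\end{equation}

At $x=cq^n$, formula \eqref{eq:pol} applies to both
\[
\Psi_2=\sj{t_3}{x_4}{x_2}{t_1}x{\tau_2}\qquad\text{and}\qquad\Psi_3=\sj{t_2}{x_1}{x_3}{t_4}x{\tau_3}.
\]
It gives
\begin{align*}
\Psi_2&=(t_3^2q^n,a_1x,a_2x,t_1x_4^\pm/\tau_2)_\infty(-t_1/\tau_2)^nq^{-\binom{n+1}2}p_n(x_4;t_2\tau_1^\pm,t_3x_2^\pm),\\
\Psi_3&=(t_2^2q^n,a_3x,a_4x,t_4x_1^\pm/\tau_3)_\infty(-t_4/\tau_3)^nq^{-\binom{n+1}2}p_n(x_1;t_2x_3^\pm,t_3\tau_4^\pm).
\end{align*}
Furthermore,
\[
\Res_{x=cq^n}\frac1{x\,\theta(s/x)(c/x)_\infty}=\frac{(c/s)^nq^{n(n+1)}}{(q)_n(q)_\infty\theta(s/c)},\qquad\frac{c\,t_1t_4}{s\,\tau_2\tau_3}=t_0 .
\]
Using \eqref{eq:chi6j}, we find that the $n$-th term of \eqref{eq:ressum} is
\begin{multline*}
\frac{(t_1x_4^\pm/\tau_2,t_4x_1^\pm/\tau_3)_\infty}{(q)_\infty\theta(s/c)\prod_i(qa_i/s)_\infty}\cdot
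\frac{(1-c^2q^{2n})(t_2^2q^n,t_3^2q^n)_\infty}{(q)_n(c^2q^n)_\infty}\,t_0^n\sj{t_2t_3q^n}{\tau_1}{x_2}{t_0}{\tau_4}{x_3}\\
\times p_n(x_4;t_2\tau_1^\pm,t_3x_2^\pm)\,p_n(x_1;t_2x_3^\pm,t_3\tau_4^\pm).
\end{multline*}
Since $c^2=t_2^2t_3^2/q$, the sum is evaluated by \eqref{eq:KV} with
\[
(u_1,u_2,v)=(t_2,t_3,t_0),\quad(y_0,y_1,y_2)=(\tau_1,x_4,x_2),\quad(z_0,z_1,z_2)=(x_3,x_1,\tau_4).
\]
The two symbols on the right of \eqref{eq:KV} are then $\Psi_1$ and $\Psi_4$. The numbers $qa_i/s$ are $t_0x_2^\pm/\tau_4$ and $t_0x_3^\pm/\tau_1$. This proves \eqref{eq:main} under (a).

Now assume (b), and replace $(t_0,t_4)$ by $(\ep t_0,\ep t_4)$. This does not change $s$, $c$ or $\Psi_2$, and (a) holds for small $\ep$. By (b), the second term of \eqref{eq:C1} for $\Psi_2$ vanishes on $sq^\Z$. So we may take $M_2=|t_1t_3x_4|$ in the estimate of \eqref{eq:Tk}. Consequently the sum over $sq^\Z$ converges locally uniformly for $\ep$ in a punctured disc of radius larger than $1$, away from the discrete set where $P$ meets $P^{-1}\cup s^{\pm}q^\Z$.

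When a point $y\in P$ leaves the unit disc, $1/y$ enters it. Analytic continuation of the integral over $\T$ then adds the residue of $G/x$ at $y$, in agreement with \eqref{eq:measure}. So both sides of \eqref{eq:main} are analytic in $\ep$ on a connected set containing $1$, and they agree for small $\ep$.
\end{proof}

\section{Arbitrary lattices}\label{sec:lattice}

In Theorem \ref{thm:main} the lattice is tied to $\Psi_0$. We now evaluate $\int F\,dm_r$ for a free parameter $r$. Keep the notation of Section \ref{sec:main}, and put
\begin{gather*}
r_1=t_1t_4/\tau_0,\qquad r_2=t_1t_4\tau_0,\qquad r_3=a_1,\qquad\Pi=a_1a_2a_3a_4c,\\
J(r)=\theta(r/c)\prod_{i=1}^4\theta(r/a_i)\int F\,dm_r .
\end{gather*}

\begin{thm}\label{thm:lattice}
Let $|a_i|<1$, $|c|<1$ and $|q^{1/2}\tau_0^\pm x_1^\pm x_4^\pm|<1$. Assume that $(P,r_1)$ and $(P,r_2)$ are generic, that $a_1,\dots,a_4,c$ are distinct modulo $q^\Z$, and that $\tau_0^2,x_1^2\notin q^\Z$. Then $J$ extends holomorphically to $\C^*$, and
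\begin{equation}\label{eq:interp}
J(r)=\sum_{i=1}^3J(r_i)\,\frac{\theta(rr_3/cr_i)}{\theta(r_3/c)}\prod_{j\ne i}\frac{\theta(r/r_j)}{\theta(r_i/r_j)} .
\end{equation}
Here $J(r_1)$ is given by \eqref{eq:main}, $J(r_2)$ is given by \eqref{eq:main} with $t_0$ replaced by $q/t_0$, and
\[
J(r_3)=-\frac{r_3^3\,(t_3x_4^\pm/x_2,\,t_4\tau_0^\pm/x_2)_\infty}{\Pi\,(q)_\infty}\bigl(K(x_1)+K(1/x_1)\bigr),
\]
where
\[
K(y)=\frac{(t_2x_3^\pm/y,t_4\tau_3^\pm/y)_\infty\,\theta(t_2t_4y/r_3)}{(q^{1/2}yx_4^\pm\tau_0^\pm)_\infty\,\theta(y^{-2})}
\sj{t_1}{\tau_2}{x_4}{q^{1/2}y}{\tau_0}{x_3}\sj{q^{1/2}x_2}{x_4}{\tau_3}{q^{1/2}y}{\tau_4}{\tau_0}.
\]
\end{thm}

\begin{proof}
Apply Lemma \ref{lem:est}(i) to the three functions \eqref{eq:three}, with constants $M_0,M_2,M_3$. With $s$ replaced by $r$ in \eqref{eq:mass}, this gives $\omega_kF(rq^k)=O((M_0M_2M_3/|\Pi|)^k)$. The ratio can be taken less than $1$, because $t_1t_4\cdot t_1t_3\cdot t_2t_4=q^{1/2}\Pi$. The theta functions in $J$ cancel the poles of these terms. So $J$ is holomorphic for $|r|\notin q^\Z$, and it satisfies $J(qr)=-\Pi r^{-3}J(r)$.

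For $r$ and $x$ near $\T$ we can write
\[
G(x)=U(x)\bigl(h(x)+h(1/x)\bigr),\qquad h(x)=\frac{x-1/x}{r(1-r/x)},
\]
where $U(x)=U(1/x)$ is holomorphic in $(x,r)$. The integral over $\T$, together with the mass at $r$ when $|r|<1$, equals $\frac1{2\pi i}\int Uh\,dx/x$ over a fixed, slightly smaller circle. Hence $J$ is holomorphic across $|r|=1$, and so on all of $\C^*$.

The right hand side of \eqref{eq:interp} has the same quasi-periodicity as $J$, and it agrees with $J$ at $r_1,r_2,r_3$. A nonzero holomorphic function with this quasi-periodicity has three zeros modulo $q^\Z$, and their product lies in $\Pi q^\Z$. Since $r_1r_2r_3/\Pi=a_1/c\notin q^\Z$, formula \eqref{eq:interp} follows. The value $J(r_2)$ is as stated because $F$ is invariant under $\tau_0\mapsto1/\tau_0$.

As $r\to r_3$, only the masses at $x=r_3q^n$, $n\in\N$, survive in $J(r)$. Letting $\alpha$ run over $a_2,a_3,a_4,c$, we obtain
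\[
J(r_3)=-\sum_{n=0}^\infty\frac{(-1)^n(1-x^2)\,q^{3\binom{n+1}2}}{(q)_n(q,r_3^2q^n)_\infty}\Bigl(\frac{r_3^3}\Pi\Bigr)^{n+1}\Psi_0\Psi_2\Psi_3\prod_\alpha\frac{(qx/\alpha)_\infty}{(\alpha x)_\infty}\bigg|_{x=r_3q^n}.
\]
At these points \eqref{eq:pol} gives
\begin{align*}
\Psi_2&=(t_1^2q^n,t_3\tau_2^\pm x,t_3x_4^\pm/x_2)_\infty(-t_3/x_2)^nq^{-\binom{n+1}2}p_n(x_4;t_1\tau_2^\pm,q^{1/2}x_2\tau_3^\pm),\\
\Psi_0&=(t_1^2q^n,t_4x_3^\pm x,t_4\tau_0^\pm/x_2)_\infty(-t_4/x_2)^nq^{-\binom{n+1}2}p_n(\tau_0;t_1x_3^\pm,q^{1/2}x_2\tau_4^\pm).
\end{align*}
By \eqref{eq:C1} and \eqref{eq:chi6j}, the product $(qx/c,t_3x/\tau_2,qx/a_3,qx/a_4)_\infty\Psi_3$ equals
\[
\sum_{y=x_1^{\pm}}\frac{(t_2x_3^\pm/y,t_4\tau_3^\pm/y)_\infty\theta(t_2t_4y/r_3)}{\theta(y^{-2})}\Bigl(-\frac{t_2t_4y}{r_3}\Bigr)^nq^{-\binom{n+1}2}\sj{q^{1/2}x}{\tau_2}{\tau_3}{q^{1/2}y}{\tau_4}{x_3}.
\]
After substitution, the $n$-th powers combine to $(q^{1/2}y)^n$. The infinite products depending on $n$ reduce to $(t_1^2q^n,x_2^2q^{n+1})_\infty/(r_3^2q^n)_\infty$. For each $y$, the sum over $n$ is then evaluated by \eqref{eq:KV} with
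\[
(u_1,u_2,v)=(t_1,q^{1/2}x_2,q^{1/2}y),\quad(y_0,y_1,y_2)=(\tau_2,x_4,\tau_3),\quad(z_0,z_1,z_2)=(x_3,\tau_0,\tau_4).
\]
This gives the stated value.
\end{proof}

\section{The $q$-Hankel transforms}\label{sec:limits}

\subsection{The Askey-Wilson $q$-Hankel transform}
The kernel of this transform is the Askey-Wilson $q$-Bessel function $\psi(x;a,b,0,0;s)=V(ax,a/x;ab;s/a)$. Its measure is $dm_s/(ax^\pm,bx^\pm)_\infty$, and the spectral variable $s$ runs through a $q$-lattice, see \cite[\S2.3]{KS2}. So the matching condition of Theorem \ref{thm:main} holds automatically when $\Psi_0$ is taken as the kernel.

\begin{thm}\label{thm:AWH}
Let $a,b,c,d,s,\la,\mu\in\C^*$ with $(\{a,b,c\}q^\N,s)$ generic, and put $\rho=\la\mu/cs$. If $|\rho|<1$ or $\la\in sq^\Z$, then
\begin{equation}\label{eq:AWH}
\begin{split}
&(\rho)_\infty\int\frac{\psi(x;a,d,c,0;\la)\,\psi(x;b,q/d,c,0;\mu)}{(cx^\pm)_\infty}\,\frac{V(ax,a/x;ab;s/a)}{(ax^\pm,bx^\pm)_\infty}\,dm_s(x)\\
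&\qquad=\frac{(\la/c,\mu/c)_\infty}{(q,qa/s,qb/s)_\infty\theta(s/c)}\,
V\Bigl(\frac{qc}\la,\frac{qbc}{d\mu};\frac{qc}d;\rho\Bigr)V\Bigl(\frac{qc}\mu,\frac{acd}\la;cd;\rho\Bigr).
\end{split}
\end{equation}
Here $\psi(x;a,d,c,0;\la)=(ad,ac,\la/a)_\infty\,{}_3\vp_2(ax,a/x,acd/\la;ad,ac;q,\la/a)$, continued analytically in $\la$.
\end{thm}

\begin{proof}
In Theorem \ref{thm:main} take $t_3=\sqrt{cd}$, $t_2=q^{1/2}c/t_3$ and
\[
t_1=t_4=\ep,\quad\tau_0=\ep^2/s,\quad x_1=\ep t_2/\mu,\quad x_2=\ep/a,\quad x_3=\ep/b,\quad x_4=\ep t_3/\la .
\]
Let $\ep\to0$, avoiding the countably many values excluded in that theorem. We have $t_0/x_1x_4=\rho$, and the other three numbers $t_0x_1^\pm x_4^\pm$ tend to $0$. So (a) holds eventually if $|\rho|<1$, and (b) holds eventually if $\la\in sq^\Z$. The functions \eqref{eq:three} are
\[
\psi(x;a,b,\ep^2/a,\ep^2/b;s),\qquad\psi(x;a,d,c,\ep^2/a;\la),\qquad\psi(x;b,q/d,c,\ep^2/b;\mu).
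\]
On the right hand side we have
\begin{align*}
\Psi_1&=W(t_2^2t_0x_1x_4/q;\,t_2x_4\tau_1^\pm,\,t_2x_1x_3^\pm,\,t_0x_1x_4),\\
\Psi_4&=W(t_3^2t_0x_1x_4/q;\,t_3x_1\tau_4^\pm,\,t_3x_4x_2^\pm,\,t_0x_1x_4),
\end{align*}
both with argument $\rho$. By Lemma \ref{lem:W}(i) they tend to the two functions $V$ on the right of \eqref{eq:AWH}, and the prefactor tends to the one displayed there. Likewise, the integral over $\T$ and each residue in \eqref{eq:measure} converge to their counterparts in \eqref{eq:AWH}.

It remains to dominate \eqref{eq:Tk} for large $k$, uniformly in $\ep$. The factor $\chi$ is bounded by Lemma \ref{lem:est}(ii). By Lemma \ref{lem:est}(iii), the expression \eqref{eq:Tk} is therefore $O(|\rho|^k)$, which suffices if $|\rho|<1$. If $\la\in sq^\Z$, we use \eqref{eq:bound} for $\Psi_2$ instead. This gives the bound $C^k\prod_{j\le k}(|\ep^2/a|+|\la|q^j)$ with $C$ independent of $\ep$, which is $O(2^{-k})$ uniformly for small $\ep$.
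\end{proof}

\subsection{Wall functions of complex degree}

\begin{thm}\label{thm:Wall}
Let $\Re\nu>-1$, $n,m,\si\in\C$ and $z\in\C^*\setminus q^\Z$, and put $\rho=q^{-n-m}/z$. If $|\rho|<1$ or $z\in q^{-n+\Z}$, then
\begin{equation}\label{eq:Wall}
\begin{split}
&(\rho)_\infty\sum_{p\in\Z}q^{p(\nu+1)}\,\frac{w_n^{(\si)}(q^p/z)\,w_m^{(\nu-\si)}(q^p/z)}{(q^{p+1}/z)_\infty}\,j_\nu(q^p)\\
&\qquad=\frac{(q^{-n},q^{-m})_\infty}{\theta(z)}\,V(q^{n+1},q^{\nu-\si+m+1};0;\rho)\,V(q^{m+1},q^{\si+n+1};0;\rho).
\end{split}
\end{equation}
\end{thm}

\begin{proof}
In Theorem \ref{thm:AWH} take
\[
a=b=q^{(\nu+1)/2},\quad d=q^{\si+1}/a,\quad s=s_0q^N,\quad c=s/z,\quad\la=q^{-n}c,\quad\mu=q^{-m}c,
\]
with $s_0$ chosen so that genericity holds for large $N$. Multiply \eqref{eq:AWH} by $(q,qa/s,qb/s)_\infty$ and let $N\to\infty$. The right hand side tends to that of \eqref{eq:Wall}. On the left there are no residues on $P$. The integral over $\T$ contributes $O(|ab|^N)$, by \eqref{eq:size} and Lemma \ref{lem:est}(ii), and this tends to $0$.

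At $x=sq^k$ with $k=-p-1$, formula \eqref{eq:mass} gives
\[
\frac{(q,qa/s,qb/s)_\infty\,\omega_k}{(a/x,b/x)_\infty}=\frac{(1-x^2)(qx/a,qx/b)_\infty}{(q,s/a,s/b)_\infty}\,q^{p(\nu+1)},
\]
and $c/x=q^{p+1}/z$. For fixed $p$ we have $(a/x)_j(\la/a)^j\to(-\la/x)^jq^{\binom j2}$, with a bound $C2^{-j}$, and similarly in the other two series. So the three functions in the integrand tend to $w_n^{(\si)}(q^p/z)$, $w_m^{(\nu-\si)}(q^p/z)$ and $(q)_\infty j_\nu(q^p)$. Thus the sum tends termwise to the sum in \eqref{eq:Wall}.

The following bounds are uniform in large $N$. By Lemma \ref{lem:est}(ii), the terms with $p\ge0$ and $|x|<1$ are $O(|ab|^p)$. Formula \eqref{eq:Tk} persists at $\ep=0$, and with the same lemma it shows that the terms with $k\ge0$ are $O(|\rho|^k)$. If $z\in q^{-n+\Z}$, then $\la\in sq^\Z$. Since $c/\la$ is fixed, \eqref{eq:bound} then gives $\psi(sq^k;a,d,c,0;\la)=O(C^k)$, and the terms are $O(C^kq^{k^2/2})$. In both cases dominated convergence applies.
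\end{proof}

\subsection{The polynomial case}
We finally deduce \eqref{eq:DK} from Theorem \ref{thm:Wall}. Take $n,m$ real and not integers, and $z=q^{r-n}$ with $r\in\N$. Dividing \eqref{eq:Wall} by $(\rho)_\infty$ turns the prefactor on the right into
\begin{equation}\label{eq:pref}
\frac{(q^{-n},q^{-m})_\infty}{\theta(z)(\rho)_\infty}=\frac{(-q^{-n})^rq^{\binom r2}}{(q^{n+1})_\infty(q^{-m-r})_r}.
\end{equation}
By \eqref{eq:E1} and \eqref{eq:E2} we have $j_\nu(q^{-k})=O(C^kq^{k^2/2})$ and $w_n^{(\si)}(q^{n-k})=O(C^k)$ as $k\to\infty$, locally uniformly in $n$. For fixed $n$, the quotient $w_m^{(\nu-\si)}(x)/(qx)_\infty$ at $x=q^{n-k}$ is $O(C^k)$, locally uniformly in $m$. For $m\in\N$ this quotient is a polynomial in $x$. We may therefore let first $m$, and then $n$, tend to an element of $\N$.

Assume $r\ge n$, and put $N=r-n$, $M=m+r$ and $l=M-n$. Then $z=q^N$ and $\rho=q^{-M}$. The terms with $p<N$ vanish, so the sum equals $q^{N(\nu+1)}$ times the left hand side of \eqref{eq:DK}. The prefactor \eqref{eq:pref} becomes $q^{lr}(q)_n(q)_m/\bigl((q)_\infty(q)_M\bigr)$. From \eqref{eq:E1} and \eqref{eq:E2} we get
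\[
V(q^{n+1},\beta;0;q^{-M})=\frac{(q)_\infty}{(q)_n}(-\beta q^{-M})^lq^{\binom l2}\,\check p_n(q^M;\beta q^{-n-1}),
\]
and the same holds with $(n,l)$ replaced by $(m,r)$. So the right hand side is
\[
(-1)^{n+m}q^{X}(q^{M+1})_\infty\,\check p_n(q^M;q^{\nu-\si+m-n})\,\check p_m(q^M;q^{\si+n-m}),
\]
where
\begin{align*}
X&=l(\nu-\si)+r\si+\tfrac12\bigl((l-r)^2+l+r\bigr)\\
&=N(\nu+1)+m(\nu-\si)+n\si+\tfrac12\bigl((m-n)^2+m+n\bigr).
\end{align*}
This is \eqref{eq:DK} for $z=q^N$, $N\in\N$. Both sides of \eqref{eq:DK} are entire in $z$, so it holds for all $z\in\C$.

\begin{thebibliography}{99}

\bibitem{BINT} M.~Berkooz, M.~Isachenkov, V.~Narovlansky, G.~Torrents, \emph{Towards a full solution of the large $N$ double-scaled SYK model}, J. High Energy Phys. (2019), no.~3, 079.

\bibitem{BR} F.J.~van de Bult, E.M.~Rains, \emph{Basic hypergeometric functions as limits of elliptic hypergeometric functions}, SIGMA \textbf{5} (2009), 059.

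\bibitem{DK} K.~De Commer, E.~Koelink, \emph{A $q$-Hankel transform associated to the quantum linking groupoid for the quantum $SU(2)$ and $E(2)$ groups}, Proc. Amer. Math. Soc. \textbf{143} (2015), 2515--2526, arXiv:1308.2859.

\bibitem{Erde} A.~Erd\'elyi, \emph{The Hankel transform of a product of Whittaker's functions}, J. London Math. Soc. \textbf{13} (1938), 146--154.

\bibitem{GR} G.~Gasper, M.~Rahman, \emph{Basic Hypergeometric Series}, 2nd ed., Cambridge Univ. Press, 2004.

\bibitem{G1} W.~Groenevelt, \emph{Wilson function transforms related to Racah coefficients}, Acta Appl. Math. \textbf{91} (2006), 133--191, arXiv:math/0501511.

\bibitem{G2} W.~Groenevelt, \emph{Coupling coefficients for tensor product representations of quantum $\mathrm{SU}(2)$}, J. Math. Phys. \textbf{55} (2014), arXiv:1405.5782.

\bibitem{G3} W.~Groenevelt, \emph{$3nj$-symbols and identities for $q$-Bessel functions}, Ramanujan J. \textbf{47} (2018), arXiv:1612.09196.

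\bibitem{IW} M.E.H.~Ismail, J.A.~Wilson, \emph{Asymptotic and generating relations for the $q$-Jacobi and ${}_4\vp_3$ polynomials}, J. Approx. Theory \textbf{36} (1982), 43--54.

\bibitem{KS1} E.~Koelink, J.V.~Stokman, \emph{The Askey-Wilson function transform}, Int. Math. Res. Not. (2001), 1203--1227, arXiv:math/0004053.

\bibitem{KS2} E.~Koelink, J.V.~Stokman, \emph{The Askey-Wilson function transform scheme}, in: Special Functions 2000, Kluwer, 2001, arXiv:math/9912140.

\bibitem{KV} H.T.~Koelink, J.~Van der Jeugt, \emph{Bilinear generating functions for orthogonal polynomials}, Constr. Approx. \textbf{15} (1999), 481--497, arXiv:q-alg/9704016.

\bibitem{PT} B.~Ponsot, J.~Teschner, \emph{Clebsch-Gordan and Racah-Wigner coefficients for a continuous series of representations of $U_q(\mathfrak{sl}(2,\mathbb R))$}, Comm. Math. Phys. \textbf{224} (2001), 613--655.

\bibitem{VS} J.~Van der Jeugt, K.~Srinivasa Rao, \emph{Invariance groups of transformations of basic hypergeometric series}, J. Math. Phys. \textbf{40} (1999), 6692--6700.

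\end{thebibliography}

\end{document}
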